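\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[round,authoryear]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title{Public Communication with Externalities:\\ When Is the Equilibrium Unique?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
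A sender may withhold hard evidence from privately informed receivers whose actions impose externalities. For normal priors and signals, Lukyanov, Shamruk, Su and Wakrim (2022) construct an equilibrium when the sender is sufficiently unlikely to be informed. We prove that with normal signals there is exactly one equilibrium, for every prior and every probability of being informed below one. We then find all smooth monotone signals of the sender for which this holds: they are the exponential families that satisfy one monotonicity condition. Among signals with additive noise, only the normal qualifies. In the normal model, a welfare-maximizing bias opposes the externality and never cancels it exactly, and the best biases may exceed it.
\end{abstract}

\section{Introduction}

A rating agency has seen a weak balance sheet. A health authority holds an inconclusive study. A manager has a doubtful forecast for a team project. Each must decide whether to speak to an audience whose members have their own information and ignore the effect of their choices on one another. Even a speaker with the audience's interests at heart may prefer to keep quiet. The audience knows this, and must decide how much to read into silence.

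\citet{LSSW}, henceforth LSSW, give a model of this situation. With probability $p$, a Sender holds verifiable evidence about the return to a risky action. A continuum of privately informed receivers then choose whether to take that action, which carries an externality $r$. The prior and all signals are normal. The main theorem of LSSW (Theorem 3.4 in the arXiv version) states that for $p$ below some $\overline p$ there is an equilibrium in which an interval of signals is concealed. The proof argues by continuity from $p=0$. It gives no value for $\overline p$ and does not establish uniqueness.

Both limitations matter. An agency or a government is usually well informed, so large $p$ is the case of interest. There is also a reason to expect several equilibria. A more skeptical audience is misled less by silence, so a Sender with worse news becomes willing to stay silent, and this can justify the skepticism. We ask when this feedback is too weak to sustain more than one outcome.

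We keep the payoffs and the normal private signals of LSSW. We allow any prior with a finite mean, and any smooth signal for the Sender that has the monotone likelihood ratio property. The results are as follows.
\begin{enumerate}
\item A pure-strategy equilibrium exists for every $p\in(0,1)$ (Theorem \ref{thm:exist}). If the Sender's signal is normal, it is the only equilibrium, pure or mixed, whatever the prior (Corollary \ref{cor:normal}). The range of $p$ cannot be enlarged (Proposition \ref{prop:pone}).
\item The equilibrium is unique for all priors and parameters \emph{if and only if} the Sender's signal is an exponential family in the state and satisfies condition \eqref{U} below (Theorem \ref{thm:main}). This is our main result. It shows that normality of the prior can be dropped altogether, whereas normality of an additive noise cannot be relaxed at all.
\item In the normal model, the right bias in the Sender's preferences improves on both benevolence and full disclosure, for every $p\in(0,1)$. For small $r$ we compute the optimal bias to first order. For large $r$ it can be best to reverse the Sender's incentive to conceal (Theorem \ref{thm:welfare}).
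\end{enumerate}

\subsection{Related Literature}

The unraveling argument is due to \citet{Grossman} and \citet{Milgrom}. \citet{Dye} and \citet{JK} showed that it fails when the sender may have no evidence. If the sender simply wants a high belief, the equilibrium is then unique; see \citet{ADK}. The recent papers of \citet{KLS} and \citet{BCH} study uniqueness and multiplicity when such a sender also bears message costs. \citet{BM} let several experts with state-independent agendas compete. Our Sender's preferred outcome depends on the state, which is the source of the feedback described above.

Apart from LSSW, the closest paper is \citet{CK}. In a normal-quadratic model whose decision maker has no private signal, they obtain a unique non-disclosure interval, with comparative statics in the adviser's bias and in the probability that he is informed. Corollary \ref{cor:normal}(i) and Proposition \ref{prop:cs} are counterparts of those results. We know of no earlier characterization of the signals that give uniqueness for all priors.

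Existence is the routine part of our analysis. General results for Bayesian games go back to \citet{MW}, and our direct proof uses the idea of \citet{MR} that jumps in one direction do not obstruct a fixed point. We use standard likelihood-ratio comparisons \citep{Karlin}. The last step of Corollary \ref{cor:normal}(ii) is an elementary case of the classification of exponential location families \citep{Ferguson}. The idea that a bias can offset the externality is due to LSSW, who support it by an envelope argument and numerical examples.

Section \ref{sec:model} describes the game and Section \ref{sec:eq} solves it. Section \ref{sec:welfare} turns to welfare, Section \ref{sec:ext} to applications and extensions, and Section \ref{sec:concl} concludes. Proofs are in the Appendix and use no result of LSSW.

\section{The Model}\label{sec:model}

\subsection{Environment}

The state $\theta\in\R$ has a prior $P$. Throughout, a \emph{prior} has a finite mean and gives positive probability to both $\theta<0$ and $\theta>0$. Receiver $i\in[0,1]$ observes $x_i\sim N(\theta,\beta^{-1})$, with density $f(x|\theta)$, and chooses $a_i\in\{0,1\}$. Her payoff is $rA+a_i\theta$, where $A=\int a_i\,di$. The Sender's payoff is aggregate welfare plus a bias term $bA$. It equals
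\[
(k+\theta)A,\qquad k=r+b.
\]
Equilibrium behavior depends on $r$ and $b$ only through $k$.

With probability $p\in(0,1)$, independently of everything else, the Sender is informed. He then observes a signal $y$ in an open interval $\Y$, with density $g(y|\theta)$. All signals are independent given $\theta$. We assume that $g$ is positive and twice continuously differentiable on $\Y\times\R$, and that $\partial_y\log g(y|\theta)$ is strictly increasing in $\theta$. It follows that $g(y|\theta)$ is bounded in $\theta$, locally uniformly in $y$.\footnote{For $\theta\ge0$, we have $1\ge\int_{y'>y}g(y'|\theta)dy'\ge\frac{g(y|\theta)}{g(y|0)}\int_{y'>y}g(y'|0)dy'$. For $\theta<0$, integrate over $y'<y$.}

An informed Sender either discloses $y$ or sends the empty message $\varnothing$. An uninformed Sender must send $\varnothing$. The receivers act after seeing the message. The model of LSSW, which we call the \emph{normal model}, has $\theta\sim N(\mu,\gamma^{-1})$ and $y\sim N(\theta,\alpha^{-1})$.

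We write $f(x)$ and $f(x,y)$ for the marginal densities of the signals, and $\bar\theta(x)$ and $\bar\theta(x,y)$ for the posterior means of $\theta$.

\begin{remark}\label{rem:reflect}
Replacing $(\theta,x,y,a_i,r,b)$ by $(-\theta,-x,-y,1-a_i,-r,-b)$ gives an equivalent game that satisfies the same assumptions. Welfare changes by a constant. We call this game the \emph{reflection}, and use it to reduce $k<0$ to $k>0$.
\end{remark}

\subsection{Equilibrium Definition}

\begin{definition}
An \emph{equilibrium} consists of a measurable probability of concealment $\pi:\Y\to[0,1]$ and strategies for the receivers such that:
\begin{enumerate}
\item after disclosure of $y$, a receiver acts optimally given the posterior based on $(x_i,y)$;
\item after silence, she acts optimally given the posterior proportional to
\begin{equation}\label{bayes}
f(x_i|\theta)\Big[1-p+p\int_\Y\pi(y)g(y|\theta)\,dy\Big]P(d\theta);
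\end{equation}
\item for each $y$, the Sender's choice is optimal given the receivers' strategies.
\end{enumerate}
Equilibria that differ only on null sets of signals are identified.
\end{definition}

\section{Public Communication}\label{sec:eq}

We first reduce equilibrium to one equation in the threshold that receivers use after silence. We then determine when the concealed signals form an interval. Finally, we show that the equation always has a solution and characterize when it has only one.

\subsection{The Continuation Game}

\begin{proposition}\label{prop:cont}
\begin{enumerate}[label=(\roman*)]
\item After any message, receivers take the risky action when $x_i$ exceeds a finite threshold. The threshold $\hat x(y)$ used after disclosure solves $\bar\theta(\hat x(y),y)=0$. It is continuous and strictly decreasing in $y$.
\item Let $k>0$. There is a continuous function $\xi:\Y\to[-\infty,\infty)$, with $\xi<\hat x$, that has the following property. If the threshold after silence is $c$, the Sender strictly prefers silence on
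\[
N(c)=\{y:\xi(y)<c<\hat x(y)\}.
\]
He is indifferent if $c\in\{\xi(y),\hat x(y)\}$, and otherwise strictly prefers disclosure.
\end{enumerate}
\end{proposition}

\begin{proof}
See Appendix \ref{app:cont}.
\end{proof}

Silence changes the behavior of the receivers whose signals lie between $c$ and $\hat x(y)$. Up to a positive factor, the Sender's gain from silence is
\begin{equation}\label{D}
D(c,y)=\int_c^{\hat x(y)}\big(k+\bar\theta(x,y)\big)f(x,y)\,dx.
\end{equation}
If $k>0$, he is willing to mislead these receivers into the risky action as long as their average loss is below $k$.

Let $c_0$ be the zero of $\bar\theta(x)$. If $k=0$, then $D(c,y)<0$ unless $\hat x(y)=c$, so the only equilibrium has full disclosure and $c=c_0$. For $k>0$, define
\[
B(c)=\bar\theta(c)f(c),\qquad I(c)=\int_{N(c)}|\bar\theta(c,y)|f(c,y)\,dy.
\]
By \eqref{bayes}, concealment of $N(c)$ and the threshold $c$ form an equilibrium exactly when
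\begin{equation}\label{G}
G(c):=(1-p)B(c)-pI(c)=0.
\end{equation}
For $c>c_0$ we have $B(c)>0$, and \eqref{G} reads $\Lambda(c):=I(c)/B(c)=(1-p)/p$.

\subsection{The Non-Disclosure Region}

\begin{definition}
The signal $g$ is \emph{exponential} if $g(y|\theta)=g(y|0)e^{\theta T(y)-\kappa(\theta)}$ for some functions $T$ and $\kappa$. In that case $T'>0$, and we may relabel the signal as $T(y)$. In this \emph{natural scale},
\[
g(y|\theta)=g_0(y)e^{\theta y-\kappa(\theta)},\qquad g_0=g(\cdot|0).
\]
We set $g_0=0$ outside $\Y$.
\end{definition}

The normal signal is exponential, with $T(y)=\alpha y$.

\begin{proposition}\label{prop:interval}
\begin{enumerate}[label=(\roman*)]
\item Let $g$ be exponential, in its natural scale, and let $k>0$. For every $c$ there are $y_2\in\R$ and $\ell\in(0,\infty]$ such that $N(c)=\Y\cap(y_2-\ell,y_2)$. The Sender is indifferent only at $y_2-\ell$ and $y_2$. The length $\ell$ is nonincreasing in $c$, and it is finite if and only if $P(\theta<-k)>0$.
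\item If $g$ is not exponential, then for some prior with three support points, some $k\ne0$ and some $p$, there is an equilibrium whose non-disclosure region is not an interval, even up to a null set.
\end{enumerate}
\end{proposition}

\begin{proof}
See Appendix \ref{app:interval}.
\end{proof}

With an exponential signal, posteriors depend only on $\beta x+y$. The receiver who is indifferent after disclosure then holds the same belief whichever $y$ was disclosed. With other signals she can be more confident after worse news. Misleading the receivers just below her may then be cheaper after very bad news than after moderately bad news, and the region breaks into pieces.

\subsection{Equilibrium Characterization}

\begin{theorem}\label{thm:exist}
For every prior, every signal $g$, every $k\in\R$ and every $p\in(0,1)$, a pure-strategy equilibrium exists.
\end{theorem}

\begin{proof}
See Appendix \ref{app:exist}.
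\end{proof}

\begin{theorem}\label{thm:main}
Fix $\beta>0$ and the signal $g$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The equilibrium is unique for every prior, every $k\in\R$ and every $p\in(0,1)$.
\item The equilibrium is unique for every prior with at most three support points, every $k\in\R$ and every $p\in(0,1)$.
\item The signal is exponential and, in its natural scale,
\begin{equation}\label{U}
\frac1{g(y|\theta_2)}-\frac1{g(y|\theta_1)}\quad\text{is nonincreasing in $y\in\Y$ whenever }\theta_1<0<\theta_2.\tag{U}
\end{equation}
\end{enumerate}
If these hold and $k>0$, the equilibrium threshold satisfies $c>c_0$. The non-disclosure region is then a non-empty interval whose upper end $y_2\in\Y$ satisfies $\hat x(y_2)=c$.
\end{theorem}

\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

The two parts of (c) restrain the feedback from skepticism to concealment in different ways. For an exponential signal, a rise in $c$ moves the concealed interval down without lengthening it. Condition \eqref{U} ensures that the interval does not gain probability too fast as it moves.

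Condition \eqref{U} holds whenever $g_0$ is log-concave. It is not automatic: it fails when $g_0$ is the equal mixture of $N(-3,1)$ and $N(3,1)$. Both facts are checked in Appendix \ref{app:normal}.

\begin{corollary}\label{cor:normal}
\begin{enumerate}[label=(\roman*)]
\item If $y\sim N(\theta,\alpha^{-1})$, there is exactly one equilibrium for every prior, every $k$ and every $p\in(0,1)$. If $k\ne0$ and the prior has full support, the equilibrium is given by the unique triple $(c,y_1,y_2)$ with $y_1\ne y_2$ such that
\begin{equation}\label{system}
\E[\theta\mid x=c,\varnothing]=0,\qquad c=\hat x(y_2),\qquad D(c,y_1)=0,
\end{equation}
where the signals between $y_1$ and $y_2$ are concealed.
\item If $y=\theta+\eta$, with $\eta$ independent of $\theta$, the equilibrium is unique for all priors, $k$ and $p$ if and only if $\eta$ is normal.
\end{enumerate}
\end{corollary}

\begin{proof}
See Appendix \ref{app:normal}.
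\end{proof}

System \eqref{system} is the one in Theorem 3.4 of LSSW. That theorem therefore holds on the whole range $0<p<1$, with uniqueness, and for any prior with full support. By part (ii), replacing the Sender's normal noise by logistic noise already destroys uniqueness for some prior.

\begin{remark}
In their displayed posterior and in their proof, LSSW weight the two explanations of silence by $1-p$ and $p$. Bayes' rule gives weights proportional to $1-p$ and $p\Pr(y\in N(c)\mid x)$. We follow Bayes' rule, as does the statement of their theorem.

In the normal model, the other weighting also gives exactly one solution for every $p\in(0,1)$. Given $x=c$, the variable $z=\bar\theta(c,y)$ is normal with mean $\bar\theta(c)$ and a fixed variance. For $k>0$, Proposition \ref{prop:interval} says that concealment occurs when $-L(c)<z<0$, where $L$ is continuous and nonincreasing. Hence $(1-p)\bar\theta(c)+p\E[z\mid -L(c)<z<0,\ x=c]$ is continuous and strictly increasing in $c$. It is negative at $c_0$ and positive for large $c$.
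\end{remark}

\section{The Sender's Bias and Welfare}\label{sec:welfare}

Uniqueness makes welfare a function of the bias. In this section we work in the normal model, measure $y$ in its original units, and put $h=\alpha+\beta+\gamma$.

\begin{proposition}\label{prop:cs}
For $k>0$, the equilibrium triple $(c,y_1,y_2)$ is continuously differentiable in $k$, with $c'(k)>0$ and $y_1'(k)<0$. As $k\downarrow0$, we have $c\to c_0$ and $y_2-y_1\to0$. As $p\uparrow1$, we have $c\to\infty$ and $y_2\to-\infty$.
\end{proposition}

\begin{proof}
See Appendix \ref{app:cs}.
\end{proof}

Let $V(k)=\E[(r+\theta)A]$ be the receivers' equilibrium welfare when the bias is $b=k-r$. Thus $V(r)$ is welfare under a benevolent Sender and $V(0)$ is welfare under full disclosure. By reflection, it suffices to consider $r>0$.

\begin{theorem}\label{thm:welfare}
Let $r>0$ and $p\in(0,1)$.
\begin{enumerate}[label=(\roman*)]
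\item $V'(k)<0$ for all $k\ge r$. Hence every bias $b\ge0$ is strictly worse than a small negative bias.
\item $V(k)>V(0)$ for all small $k>0$. Hence the bias $b=-r$ is never optimal.
\item Fix $\alpha,\beta,\gamma,\mu$ and $p$. For small $r$, an optimal bias exists and every optimal bias $b^*$ lies in $(-r,0)$. Moreover,
\[
\frac{b^*}{r}\longrightarrow-\frac{\beta+\gamma}{\alpha+\beta+\gamma}\qquad\text{as }r\downarrow0.
\]
\item For any $\alpha,\beta,\gamma$, there are $\mu$, $r$ and $p$ for which $V(-1)>\sup_{k\ge0}V(k)$. Every bias $b\ge-r$ is then strictly worse than $b=-r-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix \ref{app:welfare}.
\end{proof}

Concealing bad news raises participation when the news is bad, but lowers it when the Sender knows nothing. A benevolent Sender ignores the second effect, so he conceals too much. For a little concealment the first effect dominates, so full disclosure goes too far. When the externality is small, the optimal bias cancels a share of it. This is the share of posterior precision that does not come from the Sender, and it depends on neither $p$ nor $\mu$.

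Part (iv) rests on a different mechanism. If the Sender is known to hide \emph{good} news, his silence is encouraging. With a pessimistic prior and a large externality, this encouragement is worth more than anything that the concealment of bad news can achieve.

\section{Applications and Extensions}\label{sec:ext}

\subsection{Rating Agencies and Leaders}

LSSW recommend conservative rating agencies and harsh leaders when participation has a positive externality. Theorem \ref{thm:welfare} confirms the direction of this advice however likely the agency or leader is to be informed, as long as $p<1$. It also shows that the aim of such an appointment should not be full transparency. If the externality is mild, a more precisely informed agency should be made less conservative.

\subsection{A Sender Who Is Always Informed}

By Proposition \ref{prop:cs}, concealment vanishes as $p\uparrow1$. The limit is not itself an equilibrium. At $p=1$, silence may be off the equilibrium path. In that case we require the receivers to interpret it through a common probability distribution over $y$, which each updates with her own signal.

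\begin{proposition}\label{prop:pone}
If $y\sim N(\theta,\alpha^{-1})$, $k\ne0$ and $p=1$, there is no equilibrium.
\end{proposition}

\begin{proof}
See Appendix \ref{app:pone}.
\end{proof}

Unraveling needs a worst case with which to punish silence \citep[cf.][]{SW}, and normal signals provide none. Full disclosure can be sustained at $p=1$ only under a weaker requirement on beliefs, such as one that admits the belief ``$y=-\infty$''.

\subsection{Other Private Signals}

Theorem \ref{thm:exist} and the implication (c)$\Rightarrow$(a) also hold if $f(x|\theta)=f_0(x)e^{\beta\theta x-\chi(\theta)}$, where $f_0$ is a positive log-concave density on $\R$ and $\chi$ is finite on $\R$. In the proofs, $\chi(\theta)$ replaces $\beta\theta^2/2$. It grows faster than linearly, so the same integrals converge. The bound on $g$ in Section \ref{sec:model} applies to $f$ as well. The weight in \eqref{J} becomes $M(t_0-s)f_0(w-s/\beta)$, which still increases with $w$ in the likelihood-ratio order. Our proof of the converse does use normal private signals.

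\section{Conclusion}\label{sec:concl}

The equilibrium of LSSW exists and is unique for every $p\in(0,1)$, and neither fact depends on a normal prior. What matters is the Sender's evidence. Uniqueness for all priors holds exactly for the exponential signals that satisfy \eqref{U}. We leave open the corresponding characterization when private signals are not normal, and an explicit formula for the optimal bias when the externality is large.

\appendix

\section{Proofs}

\subsection{Proof of Proposition \ref{prop:cont}}\label{app:cont}

(i) Before $x$ is taken into account, any message leaves a belief with mass on both sides of zero. Observing $x$ multiplies it by a factor proportional to $e^{\beta\theta x-\beta\theta^2/2}$. The derivative of the posterior mean in $x$ is $\beta$ times the posterior variance, so it is positive.

As $x\to\infty$, the integral of $\theta e^{\beta\theta x-\beta\theta^2/2}$ over $\theta>0$ diverges, while the integral over $\theta<0$ stays bounded. The posterior mean is therefore positive for large $x$, and by symmetry negative for very negative $x$. This gives a unique threshold. The function $\bar\theta(x,y)$ is continuous by dominated convergence. It is strictly increasing in $y$ by the likelihood-ratio property. The claims about $\hat x$ follow.

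(ii) Under the threshold $c$, the Sender expects $\E[(k+\theta)\1_{x\ge c}\mid y]$, which gives \eqref{D}. If $c>\hat x(y)$, then $\bar\theta(x,y)>0$ between the limits of integration, so $D<0$. If $c<\hat x(y)$, then $D$ has the sign of $k-H(c,y)$, where
\begin{equation}\label{H}
H(c,y)=\frac{\int_c^{\hat x(y)}|\bar\theta(x,y)|f(x,y)\,dx}{\int_c^{\hat x(y)}f(x,y)\,dx}.
\end{equation}
Put $H=0$ for $c\ge\hat x(y)$. Then $H$ is continuous, and strictly decreasing in $c$ on $c\le\hat x(y)$. Let $\xi(y)$ solve $H(\xi,y)=k$, with $\xi(y)=-\infty$ if there is no solution. The sets $\{\xi<c\}=\{H(c,\cdot)<k\}$ and $\{\xi>c\}=\{H(c,\cdot)>k\}$ are open, so $\xi$ is continuous.\qed

\subsection{Proof of Proposition \ref{prop:interval}}\label{app:interval}

\paragraph{Part (i).} Define
\[
M(t)=\int e^{\theta t-\beta\theta^2/2-\kappa(\theta)}P(d\theta),\qquad\psi=M'/M.
\]
Since $\kappa$ is convex, $M$ is finite and smooth. We have
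\[
f(x,y)=f(x|0)g_0(y)M(\beta x+y),\qquad\bar\theta(x,y)=\psi(\beta x+y).
\]
The function $\psi$ has $\psi'>0$ and a unique zero $t_0$. It tends to $\inf\operatorname{supp}P$ at $-\infty$.

Put $v=t_0-\beta c$. Then $\hat x(y)=c+(v-y)/\beta$, so $c<\hat x(y)$ exactly when $y<v$. Substituting $x=\hat x(y)-s/\beta$ in \eqref{H} gives $H(c,v-d)=J(d,c+d/\beta)$ for $d>0$, where
\begin{equation}\label{J}
J(d,w)=\frac{\int_0^d|\psi(t_0-s)|\,M(t_0-s)e^{ws-s^2/(2\beta)}\,ds}{\int_0^dM(t_0-s)e^{ws-s^2/(2\beta)}\,ds}.
\end{equation}
This is a weighted mean of the strictly increasing function $s\mapsto|\psi(t_0-s)|$. We have $J_d>0$, because the value at $s=d$ exceeds the mean. We have $J_w>0$, because $J_w$ is the covariance of that function with $s$.

Hence $J(d,c+d/\beta)$ is strictly increasing in both $d$ and $c$. It tends to $0$ as $d\downarrow0$. As $d\to\infty$, the normalized weight of any bounded set vanishes, so the limit is $|\inf\operatorname{supp}P|$. Let $\ell$ solve $J(\ell,c+\ell/\beta)=k$, with $\ell=\infty$ if there is no solution. Part (i) follows, with $y_2=v$.

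For later use, note that $J(d,c+d/\beta)\sim\psi'(t_0)d/2$ as $d\downarrow0$. So for fixed $c$,
\begin{equation}\label{smallk}
\ell\sim2k/\psi'(t_0)\qquad\text{as }k\downarrow0.
\end{equation}

\paragraph{Part (ii).} Say that a prior and a number $k>0$ have a \emph{gap} if there are $y_L<y_M<y_H$ such that
\[
c:=\hat x(y_H)>c_0\qquad\text{and}\qquad\xi(y_L)<c<\xi(y_M).
\]
In that case $\xi(y_H)<c$. By continuity, $N(c)$ contains a neighborhood of $y_L$ and a left neighborhood of $y_H$, but misses a neighborhood of $y_M$. Both $B(c)$ and $I(c)$ are positive, so \eqref{G} holds for $p=B(c)/(B(c)+I(c))$. Part (ii) therefore follows from the next lemma.

\begin{lemma}\label{lem:gap}
If $g$ is not exponential, then some prior with three support points and some $k>0$ have a gap, either in the game or in its reflection.
\end{lemma}

\begin{proof}
Suppose that there is no such gap. We show that $g$ is exponential.

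\emph{Step 1.} For a three-point prior, let $W(y)=\Var(\theta\mid\hat x(y),y)$, a continuously differentiable function. We claim that
\begin{equation}\label{sign}
\bar\theta(\hat x(y))\,W'(y)\le0\qquad\text{for all }y.
\end{equation}
Suppose that both factors are positive at some $y_H$. Then $c=\hat x(y_H)>c_0$. Choose $y_L<y_M<y_H$ and $\overline W$ with $W(y_L)<\overline W<W(y_M)$.

Consider the prior $P_n$ proportional to $e^{\beta n\theta}P(d\theta)$, and add $n$ to the label of each private signal. Since
\[
e^{\beta n\theta}f(x-n|\theta)=e^{\beta nx-\beta n^2/2}f(x|\theta),
\]
the posteriors given $x$ and given $(x,y)$ are the same as under $P$. So are $\hat x$ and $c_0$. The density $f(x,y)$ is multiplied by a constant times $e^{\beta nx}$.

Let $H_n$ be the function \eqref{H} for this prior. For $y<y_H$, substitute $x=\hat x(y)-s/n$. Dominated convergence gives
\[
nH_n(c,y)\longrightarrow\beta^{-1}\partial_x\bar\theta(\hat x(y),y)=W(y).
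\]
With $k=\overline W/n$ and $n$ large, we obtain $H_n(c,y_L)<k<H_n(c,y_M)$, which is a gap. If both factors in \eqref{sign} are negative, the same argument applies to the reflection.

\emph{Step 2.} Fix $y$, and put $S(\theta)=\partial_y\log\big(g(y|\theta)/g(y|0)\big)$. Let $Q$ be any three-point distribution with mean zero. Take the prior proportional to $Q(d\theta)/(f(0|\theta)g(y|\theta))$. Then $\hat x(y)=0$, and the posterior at $(0,y)$ is $Q$. Also, $\bar\theta(0)$ has the sign of $\E_Q[\theta/g(y|\theta)]$.

Along the curve $(\hat x(\cdot),\cdot)$, the log posterior weights change at the rate $S(\theta)+\beta\hat x'(y)\theta$, up to a constant. The mean stays at zero, so $\beta\hat x'(y)=-\E_Q[\theta S]/\E_Q[\theta^2]$. Therefore
\begin{equation}\label{Wprime}
W'(y)=\Cov_Q(\theta^2,S)-\frac{\E_Q[\theta^3]\,\E_Q[\theta S]}{\E_Q[\theta^2]}.
\end{equation}
For $\theta\ne0$, define
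\[
\sigma(y,\theta)=\frac{S(\theta)}\theta>0,\qquad\rho(y,\theta)=\frac1\theta\Big(\frac1{g(y|\theta)}-\frac1{g(y|0)}\Big).
\]
Take distinct nonzero $\theta_1,\theta_2$ and positive weights with $\omega_1+\omega_2=1$. Let $Q$ put mass $\varepsilon\omega_j/\theta_j^2$ on $\theta_j$. Place the remaining mass at the point, of order $\varepsilon$, that makes the mean zero. Write $\sigma_j=\sigma(y,\theta_j)$ and $\rho_j=\rho(y,\theta_j)$. As $\varepsilon\downarrow0$, we have $\E_Q[S]\to0$ and
\[
\varepsilon^{-1}\E_Q\big[\theta^2,\ \theta^3,\ \theta S,\ \theta^2S,\ \theta/g(y|\theta)\big]\longrightarrow\sum_j\omega_j\big[1,\ \theta_j,\ \sigma_j,\ \theta_j\sigma_j,\ \rho_j\big].
\]
By \eqref{Wprime}, $W'(y)/\varepsilon\to\omega_1\omega_2(\theta_2-\theta_1)(\sigma_2-\sigma_1)$. So \eqref{sign} yields
\[
(\theta_2-\theta_1)(\sigma_2-\sigma_1)(\omega_1\rho_1+\omega_2\rho_2)\le0.
\]
The densities $g(\cdot|\theta)$ and $g(\cdot|0)$ cross at exactly one point $y_0(\theta)$, and $\rho(y,\theta)$ has the sign of $y_0(\theta)-y$. Letting $\omega_1\to1$, we obtain
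\begin{equation}\label{pair}
(\theta_2-\theta_1)\big(\sigma(y,\theta_2)-\sigma(y,\theta_1)\big)\big(y_0(\theta_1)-y\big)\le0
\end{equation}
for all $y$ and all distinct nonzero $\theta_1,\theta_2$.

\emph{Step 3.} Suppose that $y_0(\theta)\le\bar y$ for all $\theta\ne0$ and some $\bar y\in\Y$. For $y>\bar y$ and $\theta>1$, \eqref{pair} gives $\sigma(y,\theta)\ge\sigma(y,1)$. Since $g(\bar y|\theta)\ge g(\bar y|0)$,
\[
\log\frac{g(y|\theta)}{g(y|0)}\ge\theta\int_{\bar y}^y\sigma(t,1)\,dt\longrightarrow\infty\qquad\text{as }\theta\to\infty.
\]
This contradicts the boundedness of $g(y|\cdot)$. By reflection, $y_0$ is not bounded below by a point of $\Y$ either. Hence for each $y$ there are $\theta^-$ and $\theta^+$ with $y_0(\theta^-)<y<y_0(\theta^+)$.

If $y$ lies strictly between $y_0(\theta_1)$ and $y_0(\theta_2)$, applying \eqref{pair} in both orders gives $\sigma(y,\theta_1)=\sigma(y,\theta_2)$. Thus $\sigma(y,\theta^-)=\sigma(y,\theta^+)$, and $\sigma(y,\theta)$ takes this same value whenever $y_0(\theta)\ne y$.

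For each $\theta\neq0$, it follows that $\sigma(y,\theta)=\sigma(y,1)$ at all but two values of $y$. By continuity this holds at all $y$. Integrating in $y$ shows that $g$ is exponential, with $T'=\sigma(\cdot,1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}\label{app:exist}

We may assume $k>0$. Put $K(c,y)=\max\{-\bar\theta(c,y)f(c,y),0\}$. This is positive exactly when $c<\hat x(y)$, so
\[
I(c)=\int K(c,y)\1_{\xi(y)<c}\,dy.
\]
The function $K$ is continuous in $c$. It is bounded by a constant times $\int|\theta|g(y|\theta)P(d\theta)$, which is integrable in $y$. By dominated convergence, $I$ is left-continuous and $I(c+)\ge I(c)$. Hence $G$ is left-continuous and $G(c+)\le G(c)$.

Suppose that $G(u)\le0<G(u')$ with $u<u'$. Let $c$ be the supremum of the points of $[u,u']$ at which $G\le0$. Left-continuity gives $G(c)\le0$, so $c<u'$. Then $G(c)\ge G(c+)\ge0$. Thus $G$ has a zero in $[u,u')$.

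Now $G(c_0)=-pI(c_0)\le0$. Moreover,
\[
\frac{G(c)}{f(c|0)}\ge(1-p)\int_{\theta>0}\theta e^{\beta\theta c-\beta\theta^2/2}P(d\theta)-\int_{\theta<0}|\theta|e^{\beta\theta c-\beta\theta^2/2}P(d\theta),
\]
which tends to infinity with $c$. So $G$ has a zero.\qed

\medskip
The same argument gives a test for multiplicity.

\begin{lemma}\label{lem:mult}
Let $k>0$. If $\Lambda(c')<\Lambda(c'')$ for some $c_0<c'<c''$, then there are at least two equilibria for all $p$ in an open interval.
\end{lemma}

\begin{proof}
Take $p$ with $\Lambda(c')<(1-p)/p<\Lambda(c'')$. Then $G(c')>0>G(c'')$. So $G$ has one zero in $[c_0,c')$ and another in $[c'',\infty)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

Clearly (a) implies (b). Property (c) is invariant under reflection. For exponential signals we keep the notation of Appendix \ref{app:interval}, in particular $v=t_0-\beta c$. We have $B(c)=f(c|0)\Phi(v)$, where
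\begin{equation}\label{Phi}
\Phi(v)=\int\theta e^{\theta(t_0-v)-\beta\theta^2/2}P(d\theta)=\int_\Y M'(t_0-v+y)g_0(y)\,dy.
\end{equation}
For $c>c_0$, that is, for $v<v_0:=t_0-\beta c_0$,
\begin{equation}\label{Lambda}
\Lambda=\int_0^\ell|M'(t_0-s)|\,\frac{g_0(v-s)}{\Phi(v)}\,ds.
\end{equation}

\paragraph{(c) implies (a).} We may assume $k>0$. For any $c$, at most two types of Sender are indifferent. Equilibria, including mixed ones, therefore correspond to the zeros of $G$.

The last integrand in \eqref{Phi} has the sign of $y-v$. Since $\Phi(v_0)=0$, it follows that $v_0\in\Y$. Hence $I(c_0)>0$, and $G<0$ on $(-\infty,c_0]$. Every equilibrium thus has $c>c_0$ and $\Lambda=(1-p)/p>0$. In particular $N(c)$ is non-empty and $v\in\Y$. It remains to show that $\Lambda$ is strictly monotone where it is positive.

Put $\lambda=g_0'/g_0$. Since $\partial_y(1/g(y|\theta))=-(\lambda(y)+\theta)/g(y|\theta)$, condition \eqref{U} says that
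\[
\frac{\lambda(y)+\theta_2}{g(y|\theta_2)}\ge\frac{\lambda(y)+\theta_1}{g(y|\theta_1)}\qquad(\theta_1<0<\theta_2).
\]
Let one of the two states tend to zero, call the other $\theta$, and multiply by $g(y|\theta)/|\theta|$. This gives
\begin{equation}\label{Udiff}
1+\lambda(y)q_y(\theta)\ge0\quad\text{for all }\theta\ne0,\qquad\text{where }q_y(\theta)=\frac{1-e^{\theta y-\kappa(\theta)}}\theta.
\end{equation}
Note that $q_y(\theta)$ is strictly decreasing in $y$.

Let $m_v(d\theta)=\theta^2e^{\theta(t_0-v)-\beta\theta^2/2}P(d\theta)$, a finite nonzero measure. Differentiating \eqref{Phi}, and separately subtracting $M'(t_0)=0$ from it, gives
\[
-\Phi'(v)=m_v(\R),\qquad\Phi(v)=\int q_v(\theta)\,m_v(d\theta).
\]
Take $v<v_0$ and $y=v-s\in\Y$ with $s>0$. Then
\begin{equation}\label{key}
\frac{d}{dv}\log\frac{g_0(v-s)}{\Phi(v)}=\frac1{\Phi(v)}\int\big(1+\lambda(y)q_v(\theta)\big)\,m_v(d\theta)>0.
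\end{equation}
Indeed, if $\lambda(y)\ge0$, the integral equals $m_v(\R)+\lambda(y)\Phi(v)>0$. If $\lambda(y)<0$, then $q_v<q_y$ and \eqref{Udiff} make the integrand positive.

So for each $s>0$, the ratio $g_0(v-s)/\Phi(v)$ is zero until $v-s$ enters $\Y$, and is then strictly increasing up to $v_0$. By Proposition \ref{prop:interval}(i), $\ell$ is nondecreasing in $v$. By \eqref{Lambda}, $\Lambda$ is nondecreasing in $v$, and strictly increasing where it is positive. So $G$ has at most one zero, and by Theorem \ref{thm:exist} it has exactly one. This also proves the last assertions of the theorem.

\paragraph{(b) implies that $g$ is exponential.} Suppose that $g$ is not exponential. By Lemma \ref{lem:gap} we may assume that a three-point prior and some $k>0$ have a gap. The function $\xi$ is below $c$ at $y_L$ and $y_H$, and above $c$ at $y_M$. It therefore attains its maximum over $[y_L,y_H]$ at an interior point $y_*$. Put $c_*=\xi(y_*)$, so that $c_0<c_*<\hat x(y_*)$.

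Since $H(c_*,y_*)=k$, we have $\bar\theta(c_*,y_*)<-k$, and so $\partial_cD(c_*,y_*)>0$. By the implicit function theorem, $\xi$ is differentiable at $y_*$, and $\xi'(y_*)=0$. Consequently, for any fixed $Z$ and all small $\varepsilon$, we have $|\xi(y)-c_*|<\varepsilon$ whenever $|y-y_*|<Z\varepsilon$.

The derivative $\partial_xf(x|\theta)$ is bounded, so $\int|K(c',y)-K(c'',y)|\,dy\le C|c'-c''|$ for a constant $C$. Near $(c_*,y_*)$, the function $K$ is at least some $K_0>0$. Hence, for small $\varepsilon$,
\[
I(c_*+\varepsilon)-I(c_*-\varepsilon)\ge\int K(c_*+\varepsilon,y)\1_{|\xi(y)-c_*|<\varepsilon}\,dy-2C\varepsilon\ge2(K_0Z-C)\varepsilon.
\]
Here $Z$ is arbitrary, $I$ is bounded, and $B$ is smooth and positive near $c_*$. Thus $\Lambda(c_*+\varepsilon)>\Lambda(c_*-\varepsilon)$ for small $\varepsilon$. By Lemma \ref{lem:mult}, (b) fails.

\paragraph{(b) implies \eqref{U}.} Let $g$ be exponential, and let $R(y)=1/g(y|\theta_2)-1/g(y|\theta_1)$ with $\theta_1<0<\theta_2$. Suppose that $R(v')<R(v'')$ for some $v'<v''$ in $\Y$. The function $R$ is positive to the left of its only zero and negative to the right. So the two values have the same strict sign, and by reflection we may assume that they are positive.

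Take any prior with support $\{\theta_1,\theta_2\}$. Since $M'(t_0)=0$, the two terms of $M'(t_0)$ equal $-a$ and $a$ for some $a>0$. Using $e^{\kappa(\theta)-\theta v}=g_0(v)/g(v|\theta)$ in \eqref{Phi}, we find
\[
\Phi(v)=a\,g_0(v)R(v).
\]
So both $v'$ and $v''$ correspond to thresholds above $c_0$. At either point, \eqref{smallk} and \eqref{Lambda} give
\[
\lim_{k\downarrow0}\frac{\Lambda}{k^2}=\frac{2M''(t_0)}{a\,\psi'(t_0)^2}\cdot\frac1{R(v)},
\]
where $M''(t_0)>0$. For small $k$, therefore, $\Lambda$ is larger at $v'$ than at $v''$. Since $v'$ corresponds to the larger threshold, Lemma \ref{lem:mult} shows that (b) fails.\qed

\subsection{Proof of Corollary \ref{cor:normal}}\label{app:normal}

For an exponential signal in its natural scale, $e^{\kappa(\theta)}=\int e^{\theta t}g_0(t)\,dt$. Hence
\[
\frac1{g(y|\theta_2)}-\frac1{g(y|\theta_1)}=\int_\R\big(e^{\theta_2s}-e^{\theta_1s}\big)\frac{g_0(y+s)}{g_0(y)}\,ds.
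\]
The first factor in the integrand has the sign of $s$. If $g_0$ is log-concave, the second is nonincreasing in $y$ for $s>0$ and nondecreasing in $y$ for $s<0$. So \eqref{U} holds.

(i) The normal signal is exponential with log-concave $g_0$, so Theorem \ref{thm:main} applies. Let $k>0$ and let the prior have full support. By Proposition \ref{prop:interval}(i), $D(c,\cdot)$ has exactly two zeros, which are the ends of $N(c)$. The upper one solves $\hat x(y)=c$. Thus the solutions of \eqref{system} with $y_1\ne y_2$ are exactly the equilibria. The case $k<0$ follows by reflection.

(ii) Normal noise suffices by part (i). Conversely, let $\lambda_\eta$ be the logarithmic derivative of the density of $\eta$. By Theorem \ref{thm:main}, uniqueness requires $\lambda_\eta(y-\theta)-\lambda_\eta(y)=\theta T'(y)$ for all $y$ and $\theta$. Setting $y=0$ shows that $\lambda_\eta$ is affine, so $\eta$ is normal.\qed

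\medskip
For the example in the text, let $\theta\to0$ in \eqref{Udiff}. This shows that \eqref{U} requires $\lambda(y)(y-\kappa'(0))\le1$. The mixture has $g_0(y)\propto e^{-y^2/2}\cosh3y$, so $\kappa'(0)=0$ and $\lambda(1)=3\tanh3-1>1$. The requirement fails at $y=1$.

\subsection{Proof of Proposition \ref{prop:cs}}\label{app:cs}

In the normal model, $\ell$ is finite. Since $J_d>0$ and $J_w>0$, it is continuously differentiable in $(c,k)$, with $\ell_c<0<\ell_k$. By \eqref{Lambda} and \eqref{key}, $\Lambda$ is positive and continuously differentiable for $c>c_0$, with $\Lambda_c<0<\Lambda_k$. The implicit function theorem, applied to $\Lambda=(1-p)/p$, gives differentiability and $c'(k)>0$. As $p\uparrow1$, the equilibrium value of $\Lambda$ tends to zero. This forces $c\to\infty$, and hence $y_2\to-\infty$.

Define
\[
f_\varnothing=(1-p)f(c)+p\int_{y_1}^{y_2}f(c,y)\,dy,\qquad\Sigma=\Var(\theta\mid x=c,\varnothing).
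\]
The receivers' indifference condition is
\[
\int\theta f(c|\theta)\Big[1-p+p\int_{y_1}^{y_2}g(y|\theta)\,dy\Big]P(d\theta)=0.
\]
In equilibrium, the left side has partial derivative $\beta\Sigma f_\varnothing$ in $c$. Its partial derivative in $y_2$ is zero, because $\bar\theta(c,y_2)=0$. Differentiating in $k$ therefore gives
\begin{equation}\label{cprime}
\beta\Sigma f_\varnothing\,c'=-p\,|\bar\theta(c,y_1)|\,f(c,y_1)\,y_1'.
\end{equation}
So $y_1'<0$.

As $k\downarrow0$, the threshold $c$ stays bounded, and $\ell(c,k)\le\ell(c_0,k)\to0$ by \eqref{smallk}. Hence $I(c)\to0$. By \eqref{G}, $B(c)\to0$, and so $c\to c_0$.\qed

\subsection{Proof of Theorem \ref{thm:welfare}}\label{app:welfare}

For $k>0$ and any real $r$,
\begin{multline}\label{V}
V(k)-V(0)=-(1-p)\int_{c_0}^c\big(r+\bar\theta(x)\big)f(x)\,dx\\
+p\int_{y_1}^{y_2}\!\int_c^{\hat x(y)}\big(r+\bar\theta(x,y)\big)f(x,y)\,dx\,dy.
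\end{multline}
By Proposition \ref{prop:cs} and reflection, $V$ is continuous on $\R$.

Consider the partial derivatives of the right side of \eqref{V}. The derivative in $c$ is $-rf_\varnothing$, by \eqref{G}. The derivative in $y_2$ is zero. The derivative in $y_1$ is $pb\int_c^{\hat x(y_1)}f(x,y_1)\,dx$, because $D(c,y_1)=0$ and $r=k-b$. In the normal model we also have
\begin{equation}\label{linear}
|\bar\theta(c,y)|=\frac\beta h\,|\hat x(y)-c|.
\end{equation}
Let $\phi$ be the average of $f(x,y_1)/f(c,y_1)$ over $x\in[c,\hat x(y_1)]$. Combining these facts with \eqref{cprime}, we get
\begin{equation}\label{Vprime}
V'(k)=p\,|y_1'|\,\big(\hat x(y_1)-c\big)f(c,y_1)\Big[(r-k)\phi-\frac r{h\Sigma}\Big].
\end{equation}
The quantities $\phi$ and $\Sigma$ depend on $k$ but not separately on $r$. By Proposition \ref{prop:cs},
\begin{equation}\label{limits}
\phi\to1\quad\text{and}\quad\frac1{h\Sigma}\to\frac{\beta+\gamma}h<1\qquad\text{as }k\downarrow0.
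\end{equation}

\paragraph{Parts (i) and (ii).} Let $r>0$. The bracket in \eqref{Vprime} is negative for $k\ge r$. It tends to $r\alpha/h>0$ as $k\downarrow0$.

\paragraph{Part (iii).} We first rule out $k<0$. The reflection has externality $-r<0$. By \eqref{limits}, its bracket in \eqref{Vprime} is negative on an interval $(0,\delta]$ that does not depend on $r$. Hence $V(k)<V(0)$ for $-\delta\le k<0$.

For $k\le-\delta$, Proposition \ref{prop:cs} and reflection give $c\le c(-\delta)<c_0$. Disclosure maximizes the expectation of $\theta A$ when the Sender is informed, and $0\le A\le1$. Therefore
\[
V(k)-V(0)\le r-(1-p)\int_{c(-\delta)}^{c_0}|\bar\theta(x)|f(x)\,dx,
\]
which is negative for small $r$.

Together with (i) and (ii), this shows that for small $r$ the function $V$ attains its maximum, and only at points of $(0,r)$. At such a point the bracket in \eqref{Vprime} vanishes, so $-b^*/r=1/(h\Sigma\phi)$. Now let $r\downarrow0$ and use \eqref{limits}.

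\paragraph{Part (iv).} Let $\mu<0$, so that $c_0=-\gamma\mu/\beta>0$. For $k>0$, we have $c>c_0$ and $y_2<0$. For each concealed $y$, the mean of $x$ given $y$ is then negative, so $f(x,y)\le f(c,y)$ for $x\ge c$. Drop the negative terms from \eqref{V}, and use \eqref{linear} and \eqref{G}. This gives $V(k)-V(0)\le pr(h/\beta)I(c)=(1-p)r(h/\beta)B(c)$. Hence, for every $p$,
\begin{equation}\label{upper}
\sup_{k\ge0}\frac{V(k)-V(0)}{1-p}\le r\,\frac h\beta\,\sup_{c\ge c_0}B(c).
\end{equation}
For $c\ge c_0$, we have $c-\mu\ge|\mu|$ and $\bar\theta(c)\le c-\mu$. Since $f$ is a normal density with mean $\mu$ and a fixed variance, $\sup_{c\ge c_0}B(c)\to0$ as $\mu\to-\infty$.

Now take $k=-1$, fix $\mu$ and $r$, and let $p\uparrow1$. By Proposition \ref{prop:cs} and reflection, $c\to-\infty$, and the concealed interval is $(y_2,y_1)$ with $y_2\to\infty$. We have
\[
V(-1)-V(0)=(1-p)\int_c^{c_0}\big(r+\bar\theta(x)\big)f(x)\,dx-p\int_{y_2}^{y_1}\!\int_{\hat x(y)}^c\big(r+\bar\theta(x,y)\big)f(x,y)\,dx\,dy.
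\]
For each concealed $y$, the inequality $D(c,y)>0$ bounds the inner integral by $(r+1)\int_{\hat x(y)}^cf(x,y)\,dx$. For $p$ near one, $f(x,y)\le f(c,y)$ for $x\le c$. By \eqref{linear} and the receivers' indifference condition, the subtracted term is at most $(1-p)(r+1)(h/\beta)|B(c)|$. This is $o(1-p)$, so
\begin{equation}\label{lower}
\liminf_{p\uparrow1}\frac{V(-1)-V(0)}{1-p}\ge\E\big[(r+\bar\theta(x))\1_{\bar\theta(x)<0}\big].
\end{equation}

Finally, set $r=2|\mu|$. The variable $\bar\theta(x)$ is normal with mean $\mu$ and a fixed variance. As $\mu\to-\infty$, the right side of \eqref{lower} is therefore $|\mu|(1+o(1))$, while the right side of \eqref{upper} is $o(|\mu|)$. Choose $\mu$ sufficiently negative, and then $p$ sufficiently close to one.\qed

\subsection{Proof of Proposition \ref{prop:pone}}\label{app:pone}

We may assume $k>0$. On or off the path, the public belief about $\theta$ after silence is a mixture of the posteriors given $y$. It thus has mass on both sides of zero. As in Appendix \ref{app:cont}, the receivers use a finite threshold $c$.

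Since $\Y=\R$, Proposition \ref{prop:interval}(i) shows that the Sender conceals a non-empty interval $N(c)$, and at most two other signals. Silence is therefore on the path. But $\bar\theta(c,y)<0$ for all $y\in N(c)$. So the receiver with signal $c$ strictly prefers the safe action, although she must be indifferent at the threshold.\qed

\end{document}
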